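\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}(3,\R)}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\Pull}{\mathrm{Pull}}

\begin{document}

\title[Widths and coordinates on the augmented moduli space]{Widths and Coordinates on the Augmented Moduli Space of Convex $\rp^2$ Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an oriented surface of finite type whose Euler characteristic is negative. Loftin and Zhang showed that each point of its augmented deformation space of convex real projective structures has a neighborhood whose quotient by a group of Dehn twists is a cell with explicit coordinates. We give a short proof of their theorem. To each end with hyperbolic holonomy we attach two numbers, its inner and outer widths. The holonomy and the outer widths detect convergence to an admissible structure, and an elementary identity relates the widths on the two sides of a curve to the bulge parameter of that curve.
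\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected oriented surface $S$ of genus $g$ with $n$ punctures, where $2g-2+n>0$. A convex $\rp^2$ structure presents $S$ as the quotient of a properly convex domain $\Omega\subset\rp^2$ by a representation $\rho:\pi_1(S)\to\SL$, called its holonomy. These structures form a deformation space $\Cc(S)$, in which the complete hyperbolic structures are those with $\Omega$ an ellipse. This article concerns families in $\Cc(S)$ that degenerate only along a multi-curve.

For hyperbolic structures the picture is classical \cite{Abi,HK}. Fenchel--Nielsen coordinates extend to augmented Teichm\"uller space by allowing lengths to vanish, and a sequence converges when the coordinates that are still defined at the limit converge. Modulo Dehn twists, the length and twist of a pinched curve become polar coordinates on a plane.

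Loftin \cite{Lof} introduced the corresponding augmentation $\Cc(S)^\aug$ for convex $\rp^2$ structures. It has one stratum $\Cc(S,\Dc)^\adm$ for each multi-curve $\Dc$ (see Section~\ref{sec:aug}). Here a neck can also degenerate by bulging while its holonomy stays hyperbolic, so the topology has to keep track of domains as well as representations. Our purpose is to give a simpler proof of the following result \cite[Theorems 1.1 and 4.1]{LZ}.

\begin{thm}[Loftin--Zhang]\label{thm:main}
Let $\Dc$ be a multi-curve on $S$ with $m$ components, and let $G_\Dc$ be the group generated by the Dehn twists about them. The set
\[\Cc(S)^{\aug,\Dc}:=\bigcup_{\Dc'\subset\Dc}\Cc(S,\Dc')^\adm\]
is a $G_\Dc$-invariant open neighborhood in $\Cc(S)^\aug$ of every point of $\Cc(S,\Dc)^\adm$, and there is an explicit homeomorphism
\[\Psi_\Dc:\Cc(S)^{\aug,\Dc}/G_\Dc\to\R^{10g-10+6n+2m}\times(\R_+)^{6g-6+2n-2m}.\]
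Thus the quotient is a cell of dimension $16g-16+8n$.
\end{thm}

The main difficulty is to decide from the coordinates when domains converge. We do this as follows. The holonomy of a hyperbolic end $p$ preserves a height function $y_p$ on $\Omega$ that vanishes along its axis. Write $y_p(\Omega)=(-u_p,w_p)$. A compactness argument shows that, when the holonomies converge, the inner widths $u_p$ stay bounded and the outer widths $w_p$ decide whether the structures converge to a given admissible limit. If $p$ and $q$ are the two sides of a curve with bulge parameter $s$, then $y_q=-e^{-s}y_p$, and so
\[w_p=e^{s}u_q,\qquad w_q=e^{-s}u_p.\]
This identity proves both directions of continuity, for both signs of the bulge and on both sides of the curve. It gives a description of the topology of $\Cc(S)^\aug$ before any quotient is taken, exactly as in the hyperbolic case (Theorem~\ref{thm:conv}).

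The proof in \cite{LZ} constructs equivariant flag maps on the vertices of an ideal triangulation and shows that they are transverse and continuous. It uses them to extend the coordinates of Fock--Goncharov, Bonahon--Dreyer and Zhang \cite{FG,BD,Zha}. It then identifies limit sets by an argument of Kuiper \cite{Kui}, and traps each domain between an inner and an outer domain that vary continuously. None of these steps is needed here. Apart from elementary topology and convexity, we quote only Marquis's basic facts on holonomies and Goldman's gluing theorem (Theorems~\ref{thm:marquis} and~\ref{thm:glue}).

Several ingredients come from earlier work. The use of a bulge parameter that is invariant under Dehn twists is due to Loftin and Zhang, and so is formula \eqref{eq:psi} up to reparameterization. Our twist, bulge and internal parameters are normalized differently from theirs. Theorem~\ref{thm:fiber} is a form of their description of the domains with a given holonomy; see also \cite{Mar12,CTT}. Their proof of it ends by examining the complement of a compact part of the surface, and our observation is that a version of this step suffices by itself. The smallest invariant domain goes back to Benoist \cite{Ben}, and using irreducibility to keep a limit of domains from degenerating is a standard device (compare \cite{CG}). The coordinates on holonomies are a variant of those of Goldman \cite{Gol}, as extended by Marquis \cite{Mar10}.

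The article is arranged as follows. Section~\ref{sec:adm} recalls $\Cc(S)^\aug$ and its topology. Section~\ref{sec:hol} describes the fibers and the image of the holonomy map. In Section~\ref{sec:top} we introduce widths and prove Theorem~\ref{thm:main}. The Appendix rederives the Goldman--Marquis parameterization for a pair of pants, since we need it to be continuous where the boundary holonomy changes type.

\section{Admissible structures and their deformation space}\label{sec:adm}

Throughout, $F$ is a connected oriented surface of finite type with $\chi(F)<0$. A \emph{domain} is a non-empty properly convex open subset of $\rp^2$. Over it lie two opposite open convex cones in $\R^3$, whose closures contain no line. We identify $\mathrm{PGL}(3,\R)$ with $\SL$.

\subsection{Convex structures and their holonomy}

\begin{definition}
The space $\Cc(F)$ consists of the $\SL$-orbits $[\rho,\Omega]$ of pairs in which $\rho:\pi_1(F)\to\SL$ is a representation, $\Omega$ is a domain, and there is a $\rho$-equivariant diffeomorphism $\widetilde F\to\Omega$. We call such a $\rho$ a \emph{holonomy} of $F$, and we write $\hol[\rho,\Omega]:=[\rho]$ for its conjugacy class.
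\end{definition}

Representations carry the topology of pointwise convergence, domains carry the Hausdorff topology, and $\Cc(F)$ and $\hol(\Cc(F))$ carry the quotient topologies. Since quotient maps of group actions are open, both spaces are first countable, and a sequence in either converges if and only if suitable representatives do.

\begin{thm}[Marquis \cite{Mar10,Mar12}]\label{thm:marquis}
Every holonomy $\rho$ of $F$ is irreducible. For $\gamma\ne1$, the eigenvalues of $\rho(\gamma)$ are real and positive and its eigenspaces are one-dimensional. If $\gamma$ is not peripheral, the three eigenvalues are distinct.
\end{thm}

In particular, \emph{no orbit of $\rho(\pi_1(F))$ in $\rp^2$ lies in finitely many lines}. Otherwise its Zariski closure would be an invariant finite union of lines and points, and the holonomy of some finite cover of $F$ would be reducible.

Let $A=\rho(\gamma)\neq1$ have eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$. Its conjugacy class is determined by
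\[\ell(A)=(\ell_1,\ell_2):=\big(\log(\lambda_1/\lambda_2),\log(\lambda_2/\lambda_3)\big)\in\R_{\ge0}^2.\]
It is \emph{hyperbolic}, \emph{quasi-hyperbolic} or \emph{parabolic} according as none, one or both of these entries vanish. Let $A^+,A^-\in\rp^2$ be the eigenlines of $\lambda_1,\lambda_3$.

\begin{lem}\label{lem:dyn}
Suppose that $A$ preserves a domain $\Omega$.
\begin{enumerate}
\item $A$ preserves each cone over $\Omega$, and $A^{\pm k}\to A^\pm\in\partial\Omega$ uniformly on compact subsets of $\Omega$ as $k\to+\infty$.
\item If $A$ is not hyperbolic, then the chord $[A^-,A^+]$ of $\overline\Omega$, which may be a point, lies in $\partial\Omega$.
\item If $A$ is hyperbolic, then $\Omega$ misses the two lines joining $A^+$ and $A^-$ to the third fixed point of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Jordan form, $A^{\pm k}/\|A^{\pm k}\|$ tends to a rank one matrix $N_\pm$ with image $A^\pm$. Let $C$ be a cone over $\Omega$. If $AC=-C$, then $N_+C\subset\overline C\cap-\overline C=\{0\}$, which is absurd. Hence $AC=C$ and $N_\pm C\subset\overline C$. Since $C$ is open and $\overline C$ contains no line, $\ker N_\pm$ misses $C$. Now $\ker N_\mp$ contains $A^\pm$, and (1) follows. If $A$ is not hyperbolic, one of the two kernels contains both $A^+$ and $A^-$. If $A$ is hyperbolic, the kernels are the lines in (3).
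\end{proof}

\subsection{Lunes and admissibility}\label{sec:lune}

Let $A$ be hyperbolic. The two lines in Lemma~\ref{lem:dyn}(3) cut $\rp^2$ into two components. We call the one containing $\Omega$ the \emph{lune} of $A$. In a suitable eigenbasis it is $\{[x_1:x_2:x_3]:x_1,x_3>0\}$, and we identify it with $\R^2$ by
\[(t,y)\mapsto[e^{t\ell_1}:y:e^{-t\ell_2}].\]
In these coordinates $A(t,y)=(t+1,y)$. The \emph{axis} $\{y=0\}$ is the open chord from $A^-$ to $A^+$, and $\{y>0\}$ and $\{y<0\}$ are triangles. Rescaling the eigenbasis changes the coordinates by the maps $(t,y)\mapsto(t+a,by)$, where $b\ne0$. So a given point off the axis has coordinates $(0,-1)$ in exactly one such system. Replacing $A$ by $A^{-1}$ only changes the sign of $t$. Note that
\begin{equation}\label{eq:full}
\sup y(\Omega)=\infty\iff\{y>0\}\subset\Omega.
\end{equation}
Indeed, if $y\to\infty$ along a sequence in $\Omega$, we may use $A$ to keep $t$ in $[0,1]$. The closed cone over $\Omega$ then contains the second basis vector as well as the first and third.

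Let $[\rho,\Omega]\in\Cc(F)$, and let $L\subset\Omega$ be a lift of a simple closed curve whose holonomy $A$ is hyperbolic. By Lemma~\ref{lem:dyn}(1), $L$ runs from $A^-$ to $A^+$. Each of the two components of $\Omega\setminus L$ therefore accumulates on $\partial\Omega$ along one of the two closed arcs from $A^-$ to $A^+$. These arcs lie on opposite sides of the chord, and one of them may be the chord itself. When the curve encircles an end $p$ of $F$, we choose the sign of $y$ so that the arc facing $p$ is on the side $y\ge0$ and the other arc is on the side $y\le0$. Then $\{y>0\}$ is called the \emph{principal triangle}.

\begin{definition}
An end with hyperbolic holonomy has \emph{bulge $+\infty$} if $\Omega$ contains its principal triangle, and \emph{bulge $-\infty$} if $\Omega$ is disjoint from it. A structure is \emph{admissible} if each of its hyperbolic ends has bulge $+\infty$ or $-\infty$.
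\end{definition}

These are the conditions obtained by developing the model annuli of \cite[Section 2.2]{LZ}. As there, parabolic and quasi-hyperbolic ends are always allowed.

A boundary curve of a projective surface is \emph{principal} if it is a closed geodesic that develops onto the axis of its hyperbolic holonomy. An example is the boundary of the \emph{half-annulus} $\{y\ge0\}/\langle A\rangle$. We use the gluing theorem \cite[Theorem 3.7]{Gol} in the form stated in \cite[Section 2.1]{Lof}.

\begin{thm}[Goldman]\label{thm:glue}
Let $M$ be a projective surface, not necessarily compact or connected, whose components are properly convex and whose boundary consists of finitely many principal curves. Identify two of these curves by a projective map that conjugates their holonomies and places their collars on opposite sides of the axis. Then the resulting surface has properly convex components, unless two half-annuli were glued to each other.
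\end{thm}

\subsection{The augmented deformation space and its topology}\label{sec:aug}

A \emph{multi-curve} $\Dc$ is a possibly empty family of disjoint, essential, non-peripheral, pairwise non-homotopic simple closed curves on $S$, taken up to isotopy. A point of the stratum $\Cc(S,\Dc)^\adm$ consists of an admissible structure on each component of $S\setminus\Dc$, subject to the following condition. For each $c\in\Dc$, the holonomies of the oriented curve $c$ on its two sides are conjugate, and if they are hyperbolic then the two ends at $c$ have opposite bulges. The union of all strata is $\Cc(S)^\aug$.

If $F$ is a component of the complement of a multi-curve in $F'$, then $[\rho,\Omega]\mapsto[\rho|_{\pi_1(F)},\Omega]$ is a continuous map $\Cc(F')\to\Cc(F)$. Note that it keeps the whole domain. These maps assemble into Loftin's \emph{pulling map}
\[\Pull_\Dc:\Cc(S)^{\aug,\Dc}\to\prod_F\Cc(F),\]
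where $F$ ranges over the components of $S\setminus\Dc$. The topology of $\Cc(S)^\aug$ is generated by the sets $\Pull_\Dc^{-1}(U)$, for all $\Dc$ and all open $U$.

\begin{remark}\label{rem:top}
By definition, $\Cc(S)^{\aug,\Dc}$ is open. It is $G_\Dc$-invariant because $G_\Dc$ fixes each $\Dc'\subset\Dc$. On $\Cc(S)^{\aug,\Dc'}$, the map $\Pull_\Dc$ is $\Pull_{\Dc'}$ followed by a continuous map. So a point $\mu\in\Cc(S,\Dc')^\adm$ has a neighborhood basis of sets $\Pull_{\Dc'}^{-1}(U)$. Hence $\Cc(S)^\aug$ is first countable, and $\mu^j\to\mu$ if and only if $\mu^j\in\Cc(S)^{\aug,\Dc'}$ for large $j$ and $\Pull_{\Dc'}(\mu^j)\to\mu$.
\end{remark}

\section{Describing the holonomy map}\label{sec:hol}

\subsection{Domains with a given holonomy}

For a peripheral hyperbolic element $A$, let $y_A$ denote the coordinate $y$ on its lune, with the sign fixed in Section~\ref{sec:lune}.

\begin{thm}\label{thm:fiber}
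Let $\rho$ be a holonomy of $F$, and let $\Gamma$ be its image.
\begin{enumerate}
\item There is a smallest $\Gamma$-invariant domain $\Omega_\rho$.
\item If $\Omega$ is any $\Gamma$-invariant domain, then $[\rho,\Omega]\in\Cc(F)$, and
\[\Omega_\rho\subset\bigcap_A\{y_A<0\},\qquad\Omega\setminus\Omega_\rho\subset\bigcup_A\{y_A\ge0\},\]
where $A$ ranges over the peripheral hyperbolic elements of $\Gamma$.
\item Each assignment of bulges $\pm\infty$ to the hyperbolic ends is realized by exactly one point of $\Cc(F)$ with holonomy $[\rho]$.
\end{enumerate}
\end{thm}

The first inclusion in (2) shows that the sets $\{y_A\ge0\}$ depend only on $\rho$.

\begin{proof}
(1) Fix $A_0\in\Gamma\setminus\{1\}$ and a vector $v$ spanning $A_0^+$, and put $\Lambda:=\Gamma\cdot A_0^+$. Let $\Omega$ be an invariant domain. By Lemma~\ref{lem:dyn}(1), $\Lambda\subset\partial\Omega$, every $\Gamma$-orbit in $\Omega$ accumulates at each point of $\Lambda$, and one of the closed cones over $\Omega$ contains $\Gamma v$. The convex cone spanned by $\Gamma v$ has non-empty interior by irreducibility. This interior projects to an invariant domain $\Omega_\rho$ that lies in every $\Omega$.

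(2) The group $\Gamma$ is discrete and torsion-free, and it preserves the Hilbert metric of each invariant domain. So $\Omega_\rho/\Gamma\subset\Omega/\Gamma$ are surfaces with fundamental group $\Gamma$, and hence of finite type. Choose a compact subsurface $K\subset\Omega_\rho/\Gamma$ whose inclusion is a homotopy equivalence. Its inclusion in $\Omega/\Gamma$ is then also a homotopy equivalence, so its complement there consists of one annulus for each boundary curve. Thus all the surfaces $\Omega/\Gamma$ are diffeomorphic to the interior of $K$, compatibly with fundamental groups. It follows that $[\rho,\Omega]\in\Cc(F)$.

Every point of $\Omega\setminus\Omega_\rho$ lies in a lift $H$ of one of these annuli. Such an $H$ is a component of $\Omega\setminus L$, where $L\subset\Omega_\rho$ lifts a boundary curve of $K$, with holonomy $A$ say. The other component contains a $\Gamma$-orbit, so its closure contains $\Lambda$. Put
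\[J:=L\cup[A^-,A^+]\subset\overline{\Omega_\rho}.\]
By convexity, an open subset of $\Omega$ whose boundary lies in $J$ is contained in $\Omega_\rho$.

If $A$ is not hyperbolic, then by Lemma~\ref{lem:dyn}, $J$ is a Jordan curve bounding a component of $\Omega\setminus L$. This component is $H$, because $\Lambda$ does not lie in a line. Hence $H\subset\Omega_\rho$.

If $A$ is hyperbolic, then $\Lambda$ lies in the arc of $\partial\Omega$ on the side $y_A\le0$, so $\Omega_\rho\subset\{y_A<0\}$. Since $H$ accumulates only on the other arc, the boundary of $H\cap\{y_A<0\}$ lies in $J$. Hence $H\setminus\Omega_\rho\subset\{y_A\ge0\}$.

(3) By (2), the domain must be the union of $\Omega_\rho$ and the sets $\{y_A\ge0\}$ that belong to ends of bulge $+\infty$. This proves uniqueness. For existence, take $\Omega=\Omega_\rho$ above. At a hyperbolic end, $H$ is then the region between $L$ and the axis, so we may complete the annulus $H/\langle A\rangle$ by the circle $\{y_A=0\}/\langle A\rangle$. Doing this at every hyperbolic end turns $\Omega_\rho/\Gamma$ into a properly convex surface with principal boundary, which we call the \emph{core} of $\rho$. Use Theorem~\ref{thm:glue} to attach $\{y_A\ge0\}/\langle A\rangle$ to the core wherever bulge $+\infty$ is required, and take the interior.
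\end{proof}

\subsection{Coordinates for a pair of pants}

Let $P$ be a pair of pants with a base point, and let $\gamma_1,\gamma_2,\gamma_3$ be standard peripheral generators of $\pi_1(P)$, with $\gamma_3\gamma_2\gamma_1=1$. The following form of the Goldman--Marquis parameterization is proved in the Appendix.

\begin{prop}\label{prop:pants}
There is an explicit continuous family of holonomies $\rho_z$ of $P$, indexed by $z=(\ell^1,\ell^2,\ell^3,i)\in(\R_{\ge0}^2)^3\times\R^2$, such that $\ell(\rho_z(\gamma_k))=\ell^k$ and $[1:1:1]\in\Omega_{\rho_z}$. Every holonomy $\rho$ of $P$ equals $h\rho_zh^{-1}$ for a unique $h\in\SL$ and a unique $z$, and both depend continuously on $\rho$.
\end{prop}

We call $i\in\R^2$ the \emph{internal parameter} of $\rho$, and $h\cdot[1:1:1]\in\Omega_\rho$ its \emph{marker}.

\subsection{Coordinates on $\hol(\Cc(F))$}\label{sec:FN}

Choose a pants decomposition $\Pc$ of $F$, and orient its curves and the loops around the ends. In each pair of pants, choose a base point and arcs from it to the three boundary curves that define generators as above. We arrange that the two arcs reaching a curve $c\in\Pc$ meet, so that they form a path crossing $c$. A holonomy $\rho$ of $F$ now has a length parameter $\ell_c\in\R_+^2$ for each $c\in\Pc$, a length parameter $\ell_p\in\R_{\ge0}^2$ for each end $p$, and an internal parameter $i_P\in\R^2$ for each pair of pants $P$.

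Let $P$ and $P'$ be the pants on the left and right of $c\in\Pc$; they may coincide. The path crossing $c$ realizes $\pi_1(P)$ and $\pi_1(P')$ as subgroups of $\pi_1(F)$ that share an element representing $c$. Let $A$ be the holonomy of this element, and let $o,o'\in\Omega_\rho$ be the markers of the two restrictions of $\rho$. The $A$-invariant lift of $c$ separates the lifts of $P$ and $P'$ preserved by the two subgroups. So the orbits $\Lambda$ of the two subgroups lie in the two different arcs of $\partial\Omega_\rho$ from $A^-$ to $A^+$, and their smallest domains lie on opposite sides of the axis. We may therefore define the \emph{twist} $\theta_c\in\R$ and the \emph{bulge} $s_c\in\R$ by requiring that, in coordinates on the lune of $A$,
\begin{equation}\label{eq:twist}
o=(0,-1),\qquad o'=(\theta_c,e^{s_c}).
\end{equation}

\begin{prop}\label{prop:FN}
The parameters $(\ell_c,\theta_c,s_c)$, $\ell_p$ and $i_P$ define a homeomorphism
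\[\hol(\Cc(F))\to\prod_{c\in\Pc}(\R_+^2\times\R^2)\times\prod_p\R_{\ge0}^2\times\prod_P\R^2.\]
The Dehn twist about $c\in\Pc$ changes $\theta_c$ by $\pm1$ and fixes the other parameters.
\end{prop}

\begin{proof}
The parameters are continuous by Proposition~\ref{prop:pants}. Regard $[\rho]$ as a flat $\SL$-bundle over $F$. At the base point of each pair of pants there is a unique frame in which the monodromy of that pair of pants is one of the $\rho_z$. By van Kampen's theorem, $[\rho]$ is a continuous function of these $\rho_z$ and of the matrices $h_c$ of parallel transport along the paths crossing the curves $c$. Let $A$ and $A'$ be the monodromies of $c$ in the frames of $P$ and $P'$. Then
\[h_cA'h_c^{-1}=A,\qquad h_c\cdot[1:1:1]=(\theta_c,e^{s_c}),\]
in the coordinates on the lune of $A$ for which $[1:1:1]=(0,-1)$. These equations say that $h_c$ sends one projective basis, namely the three fixed points of $A'$ and the marker, to another. So for any values of the parameters they have a unique solution, which varies continuously. Thus our map is injective and its inverse is continuous. The Dehn twist about $c$ only replaces $h_c$ by $A^{\pm1}h_c$, which proves the last assertion.

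Given arbitrary parameters, glue the cores of the $\rho_z$ by the solutions $h_c$. Adjacent cores are placed on opposite sides of the axis, because their markers are. By Theorem~\ref{thm:glue}, the interior of the result is a convex structure on $F$. Its transport matrices have the form $A^kh_c$ with $k\in\Z$, and Dehn twists make each $k$ zero.
\end{proof}

\section{The topology of $\Cc(S)^\aug$ in coordinates}\label{sec:top}

Extend $\Dc$ to a pants decomposition $\Pc$ of $S$, and make the choices of Section~\ref{sec:FN}. For each $\Dc'\subset\Pc$, they induce such choices on the components of $S\setminus\Dc'$. A point of $\Cc(S,\Dc')^\adm$ therefore has the following \emph{parameters}:
\begin{itemize}
\item $i_P\in\R^2$ for each pair of pants $P$;
\item $\ell_c\in\R_+^2$ and $\theta_c,s_c\in\R$ for each $c\in\Pc\setminus\Dc'$;
\item $\ell_c\in\R_{\ge0}^2$ for each $c$ that is a curve of $\Dc'$ or a puncture of $S$, together with $s_c\in\{\pm\infty\}$ if $\ell_c\in\R_+^2$. Here $s_c$ is the bulge of the end on the left of the curve, or of the end at the puncture.
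\end{itemize}
By Proposition~\ref{prop:FN} and Theorem~\ref{thm:fiber}(3), each such list of values comes from exactly one point of $\Cc(S,\Dc')^\adm$. Observe that $s_c$ is defined exactly when $\ell_c\in\R_+^2$, and that $\theta_c$ is defined exactly when $s_c$ is defined and finite. We will deduce Theorem~\ref{thm:main} from the following criterion.

\begin{thm}\label{thm:conv}
A sequence $\mu^j$ in $\Cc(S)^{\aug,\Pc}$ converges to $\mu\in\Cc(S)^{\aug,\Pc}$ if and only if every parameter that is defined at $\mu$ is defined at $\mu^j$ for large $j$ and converges to its value at $\mu$.
\end{thm}

\subsection{The widths of an end}

Let $F$ be a component of $S\setminus\Dc'$. Let $\nu=[\rho,\Omega]\in\Cc(F)$ be any structure, admissible or not, and let $p$ be a hyperbolic end of $\nu$. This end corresponds to a generator $\gamma_k$ of one of the pairs of pants. Let $y_p$ be the coordinate $y$ on the lune of $\rho(\gamma_k)$, scaled to equal $-1$ at the marker of that pair of pants. The marker lies in $\Omega_\rho$, so $\{y_p>0\}$ is the principal triangle by Theorem~\ref{thm:fiber}(2).

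\begin{definition}
The \emph{inner width} $u_p(\nu)$ and the \emph{outer width} $w_p(\nu)\in[0,\infty]$ are defined by $y_p(\Omega)=(-u_p,w_p)$.
\end{definition}

The end $p$ has bulge $-\infty$ exactly when $w_p=0$. By \eqref{eq:full}, it has bulge $+\infty$ exactly when $w_p=\infty$.

\begin{lem}\label{lem:width}
On the open subset of $\Cc(F)$ where $p$ is hyperbolic, both widths are continuous and $1<u_p<\infty$.
\end{lem}

\begin{proof}
We have $u_p>1$ because the open set $\Omega$ contains the marker. Suppose that $u_p=\infty$. By \eqref{eq:full} applied to $-y_p$, the triangle $T=\{y_p<0\}$ satisfies $\Omega_\rho\subset T\subset\Omega$. The orbit $\Lambda\subset\overline{\Omega_\rho}\setminus\Omega$ then lies in $\partial T$, and so in three lines. This is impossible.

Now let $(\rho^j,\Omega^j)\to(\rho,\Omega)$. The eigenvalues and eigenlines of $\rho^j(\gamma_k)$ converge, and so do the markers. Hence the normalized coordinate maps from $\R^2$ onto the lunes converge locally uniformly, as do their inverses. Every point of $\Omega$ is a limit of points of $\Omega^j$, so $\liminf w_p^j\ge w_p$. Conversely, suppose that $0<r<w_p^j$ for infinitely many $j$. By invariance, these $\Omega^j$ contain points $(t^j,r)$ with $t^j\in[0,1]$. They accumulate at a point of $\overline\Omega$ of height $r$, so $r\le w_p$. Hence $w_p^j\to w_p$. The argument for $u_p$ is the same.
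\end{proof}

\begin{lem}\label{lem:compact}
Let $\nu^j,\nu\in\Cc(F)$, where $\nu$ is admissible and $\hol(\nu^j)\to\hol(\nu)$. Then $\limsup u_p(\nu^j)<\infty$ for each hyperbolic end $p$ of $\nu$. Moreover, $\nu^j\to\nu$ if and only if $w_p(\nu^j)\to w_p(\nu)$ for each such $p$.
\end{lem}

\begin{proof}
Choose representatives $(\rho^j,\Omega^j)$ of $\nu^j$ such that $\rho^j\to\rho$, where $[\rho]=\hol(\nu)$. By Blaschke's selection theorem, every subsequence has a further subsequence along which closed cones over the $\Omega^j$ converge to a closed convex cone $C$. This cone is non-zero, $\rho$-invariant and contained in a half-space. By irreducibility, the subspaces $C-C$ and $C\cap-C$ are $\R^3$ and $\{0\}$. So the interior of $C$ projects to an invariant domain $\Omega'$. By Theorem~\ref{thm:fiber}(2), $\nu':=[\rho,\Omega']$ belongs to $\Cc(F)$, and the subsequence converges to it.

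Along this subsequence $u_p(\nu^j)\to u_p(\nu')<\infty$ by Lemma~\ref{lem:width}, which proves the first claim. If the outer widths converge to those of $\nu$, then $\nu'$ has the same bulges as $\nu$. So $\nu'=\nu$ by Theorem~\ref{thm:fiber}(3), and the whole sequence converges to $\nu$. The converse is the continuity of $w_p$.
\end{proof}

\subsection{The convergence criterion}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\mu\in\Cc(S,\Dc')^\adm$. By Remark~\ref{rem:top} and Proposition~\ref{prop:FN}, each of the two conditions in the theorem implies that $\mu^j\in\Cc(S)^{\aug,\Dc'}$ for large $j$, and that the holonomy of $\nu^j:=\Pull_{\Dc'}(\mu^j)$ converges to that of $\mu$ on every component of $S\setminus\Dc'$. So we may assume this. All the parameters that are finite at $\mu$ then converge. By Lemma~\ref{lem:compact}, it remains to show the following whenever $s_c(\mu)=\pm\infty$: we have $s_c(\mu^j)\to s_c(\mu)$ if and only if the outer widths of $\nu^j$ at $c$ converge to those of $\mu$. Note that $c$ is hyperbolic in $\mu^j$ for large $j$.

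At a puncture this is clear, since there $w_c=e^{s_c}\in\{0,\infty\}$. So let $c\in\Dc'$, and let $p$ and $q$ be the ends on its left and right. We claim that
\begin{equation}\label{eq:identity}
w_p(\nu^j)=e^{s_c(\mu^j)}\,u_q(\nu^j),\qquad w_q(\nu^j)=e^{-s_c(\mu^j)}\,u_p(\nu^j).
\end{equation}
If $s_c(\mu^j)=\pm\infty$, this only says that $p$ has bulge $\pm\infty$ and $q$ has bulge $\mp\infty$. Otherwise $c$ lies inside a component $[\rho,\Omega]$ of $\mu^j$. Pulling keeps the domain, so all four widths are measured in $\Omega$, by two proportional functions $y_p$ and $y_q$ on the same lune. By \eqref{eq:twist} we have $y_p(o')=e^{s_c}$, while $y_q(o')=-1$. Therefore $y_q=-e^{-s_c}y_p$, and
\[(-u_q,w_q)=y_q(\Omega)=(-e^{-s_c}w_p,\;e^{-s_c}u_p).\]
This is \eqref{eq:identity}.

For large $j$, the inner widths in \eqref{eq:identity} lie between $1$ and a constant, by Lemmas~\ref{lem:width} and~\ref{lem:compact}. Hence $s_c(\mu^j)\to+\infty$ if and only if $(w_p,w_q)\to(\infty,0)$, and $s_c(\mu^j)\to-\infty$ if and only if $(w_p,w_q)\to(0,\infty)$.
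\end{proof}

\subsection{The homeomorphism $\Psi_\Dc$}

The inverse Mercator projection
\[\sigma(\theta,s):=\Big(\frac{\cos2\pi\theta}{\cosh s},\ \frac{\sin2\pi\theta}{\cosh s},\ \tanh s\Big)\]
is a homeomorphism from $\R/\Z\times\R$ onto the unit sphere minus its poles. We set $\sigma=(0,0,\pm1)$ when $s=\pm\infty$. For $c$ a curve of $\Dc$ or a puncture, write $\ell_c=(\ell_1,\ell_2)$ and put
\begin{equation}\label{eq:psi}
\psi_c:=\big(\ell_1\ell_2\,\sigma(\theta_c,s_c),\ \ell_1^2-\ell_2^2\big)\in\R^3\times\R,
\end{equation}
where the $\R^3$-component is $0$ if $\ell_1\ell_2=0$. At a puncture the first two entries vanish, and we discard them, so that $\psi_c\in\R^2$. On $\Cc(S)^{\aug,\Dc}$, define
\[\Psi_\Dc:=\Big((i_P)_P,\ (\psi_c)_{c\text{ puncture}},\ (\psi_c)_{c\in\Dc},\ (\theta_c,s_c)_{c\in\Pc\setminus\Dc},\ (\ell_c)_{c\in\Pc\setminus\Dc}\Big).\]
The last group consists of $2(3g-3+n-m)$ positive entries. The number of remaining entries is
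\[2(2g-2+n)+2n+4m+2(3g-3+n-m)=10g-10+6n+2m.\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Openness and invariance were noted in Remark~\ref{rem:top}. The map $\Psi_\Dc$ is continuous by Theorem~\ref{thm:conv}, because $\sigma$ is bounded and tends to the poles uniformly in $\theta$ as $s\to\pm\infty$.

The map $(\ell_1,\ell_2)\mapsto(\ell_1\ell_2,\ell_1^2-\ell_2^2)$ is a homeomorphism $\R_{\ge0}^2\to\R_{\ge0}\times\R$, as one sees by squaring $\ell_1+\sqrt{-1}\,\ell_2$. So from $\psi_c$ we recover, continuously and in turn, the length $\ell_c$, then $s_c\in[-\infty,\infty]$ if $\ell_c\in\R_+^2$, and then $\theta_c$ modulo $\Z$ if $s_c$ is finite. Every point of $\R^4$, or of $\R^2$ at a puncture, is a value of $\psi_c$. The Dehn twist about $c\in\Dc$ shifts $\theta_c$ by $\pm1$ on the strata where $\theta_c$ is defined, fixing all other parameters, and it acts trivially on the remaining strata. Hence $\Psi_\Dc$ induces a continuous bijection from $\Cc(S)^{\aug,\Dc}/G_\Dc$ onto the stated target.

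Finally, suppose that $\Psi_\Dc(\mu^j)\to\Psi_\Dc(\mu)$. Then the parameters defined at $\mu$ are eventually defined at $\mu^j$ and converge, except that the twists about curves of $\Dc$ converge only modulo $\Z$. After we move each $\mu^j$ by an element of $G_\Dc$, these converge as well. Theorem~\ref{thm:conv} then gives $\mu^j\to\mu$, so the inverse of $\Psi_\Dc$ is continuous.
\end{proof}

\appendix

\section{The Proof of Proposition~\ref{prop:pants}}

We follow the hexagon construction of Goldman \cite[Section 4]{Gol} and Marquis \cite[Section 3]{Mar10}. The index $k\in\{1,2,3\}$ is read modulo $3$. Write $P$ as a union of two ideal triangles, and lift them to a tiling of $\widetilde P$. There is a tile $T$ whose $k$th vertex is fixed by $\gamma_k$. If $T_k$ denotes its neighbor opposite that vertex, then $\gamma_kT_{k+1}=T_{k+2}$. Let $\Delta$ be the triangle spanned by the standard basis $e_1,e_2,e_3$.

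\medskip\noindent\emph{Step 1: The representations $\rho_z$.}
For positive numbers $a,b_k,x_k,\kappa_k$, define matrices $M_k$ by
\begin{equation}\label{eq:M}
\begin{gathered}
M_ke_k=-e_k+ae_{k+1}+b_ke_{k+2},\\
M_ke_{k+1}=\kappa_{k+1}x_{k+1}e_{k+1},\qquad M_ke_{k+2}=x_{k+2}e_{k+2},
\end{gathered}
\end{equation}
and put $A_k:=M_{k+2}M_{k+1}^{-1}$. Then $A_3A_2A_1=1$ and $A_ke_k=\kappa_ke_k$. On $\R^3/\R e_k$, in the basis $e_{k+1},e_{k+2}$, the matrix of $A_k$ is
\[\begin{pmatrix}x_{k+1}&b_{k+2}\\0&-1\end{pmatrix}\begin{pmatrix}-1&0\\a&\kappa_{k+2}x_{k+2}\end{pmatrix}^{-1}.\]
So the $A_k$ have determinant $1$, and have traces $\tau_k$ on these quotients, if and only if there is $\delta>0$ such that for all $k$,
\begin{equation}\label{eq:rel}
\kappa_kx_kx_{k+1}=\delta,\qquad ab_{k+2}=1+\kappa_{k+2}x_{k+2}(\tau_k+x_{k+1}).
\end{equation}
Given $z=(\ell^1,\ell^2,\ell^3,i)$, let $\kappa_k$ be the smallest of the three eigenvalues prescribed by $\ell^k$, let $\tau_k$ be the sum of the other two, and set $(\log a,\log\delta):=i$. Then \eqref{eq:rel} has a unique positive solution $x_k,b_k$, in which $x_k^2=\delta\kappa_{k+1}/(\kappa_k\kappa_{k+2})$. Define $\rho_z(\gamma_k):=A_k$. This matrix is continuous in $z$ and has the prescribed eigenvalues.

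\medskip\noindent\emph{Step 2: Each $\rho_z$ is a holonomy.}
The triangle $M_k\Delta$ is adjacent to $\Delta$ along the side opposite $e_k$. So there is a projective structure on $P$ with a $\rho_z$-equivariant developing map into the sphere of rays that sends $T$ to $\Delta$ and $T_k$ to $M_k\Delta$, with vertices removed. Modulo $e_k$, the image of $T_{k+1}\cup T$ is the convex sector spanned by $v=(-1,a)$ and $A_kv=(x_{k+1},0)$. Since $A_k$ has positive eigenvalues and $v$ is not an eigenvector, $v$ lies in an $A_k$-invariant open half-plane. This half-plane contains all $A_k$-translates of the sector. Hence finitely many consecutive tiles around any vertex have total angle less than $\pi$.

Attaching a triangle to a side of a convex polygon gives a convex polygon if the two enlarged angles are less than $\pi$. By induction, every finite connected union of tiles develops injectively onto a strictly convex polygon. So $\widetilde P$ develops injectively onto an open convex set $\Omega$. Its boundary contains infinitely many points with no three collinear, so it does not lie in two lines, and $\Omega$ is properly convex. Thus $\rho_z$ is a holonomy. The vertices $A_k^-$ of $\Delta$ lie in $\overline{\Omega_{\rho_z}}\subset\overline\Omega$, so $\Omega_{\rho_z}$ contains the interior of $\Delta$, and in particular $[1:1:1]$.

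\medskip\noindent\emph{Step 3: Every holonomy is conjugate to some $\rho_z$.}
Let $[\rho,\Omega]\in\Cc(P)$. To the vertex of the tiling fixed by $\eta\gamma_k\eta^{-1}$, assign the point $\rho(\eta\gamma_k\eta^{-1})^-\in\partial\Omega$. We claim that the six vertices of $T\cup T_1\cup T_2\cup T_3$ go, in cyclic order, to the vertices of a strictly convex hexagon.

To see this, draw six disjoint rays from a point of $T$, each eventually running backwards along the lift of a peripheral loop at one of these vertices. In $\Omega$ they land at the assigned points, which therefore occur in the correct cyclic order, possibly with consecutive repetitions. There are no repetitions, because the stabilizers of two adjacent vertices generate $\pi_1(P)$ and $\rho$ is irreducible. Also, no assigned point $A^-$ is interior to a segment of $\partial\Omega$. Otherwise $A$ would also fix both ends of the maximal such segment, and three collinear fixed points contradict Theorem~\ref{thm:marquis}. This proves the claim.

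Choose a basis $e_1,e_2,e_3$ in a closed cone over $\Omega$, with $e_k$ spanning $\rho(\gamma_k)^-$. By the claim, the outer vertex of $T_k$ goes to a vector $f_k=-e_k+a_ke_{k+1}+b_ke_{k+2}$ of this cone, with $a_k,b_k>0$. Replacing each $e_k$ by $r_ke_k$ multiplies $a_k$ by $r_k/r_{k+1}$. So we can arrange that $a_1=a_2=a_3=:a$, and this condition determines the basis from $\rho$ up to a common factor. Let $h\in\SL$ carry the standard basis to a multiple of this one, and replace $\rho$ by $h^{-1}\rho h$.

Let $M_1$ send $e_1,e_2,e_3$ to $f_1,e_2,e_3$, and put $M_2:=\rho(\gamma_3)M_1$ and $M_3:=\rho(\gamma_1)M_2$. Then $\rho(\gamma_k)=M_{k+2}M_{k+1}^{-1}$ for all $k$. By equivariance, $M_k$ sends $e_k,e_{k+1},e_{k+2}$ to positive multiples of $f_k,e_{k+1},e_{k+2}$. Multiplying all three matrices on the right by one uniquely determined positive diagonal matrix, we obtain $M_ke_k=f_k$. They now have the form \eqref{eq:M}, where $\kappa_k$ is the smallest eigenvalue of $\rho(\gamma_k)$. By Step 1 they satisfy \eqref{eq:rel}, so $\rho=\rho_z$ for some $z$.

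Applied to $h\rho_zh^{-1}$, this construction returns $h$ and $z$, which proves uniqueness. Each point $A^-$ that it uses is the kernel of the matrix $A-\lambda_3I$. This matrix always has rank two by Theorem~\ref{thm:marquis}, so $A^-$ varies continuously with $\rho$. The remaining operations are continuous in these points and in $\rho$, and hence $h$ and $z$ are continuous. \qed

\end{document}
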